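\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\CAP}{cap}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DM}{\mathcal{DM}^\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ext}{\mathrm{ext}_*}
\newcommand{\inte}{\mathrm{int}_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The rough divergence theorem for a modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
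We characterize the open sets of finite measure on which vector fields with a prescribed modulus of continuity obey a divergence theorem. The criterion is the finiteness of a nonlocal perimeter and of a Hausdorff measure of the non-exterior boundary. The constant modulus gives Ruf's theorem for bounded fields, and the power moduli give the extension to fractal domains that he proposed. The criterion is valid for a modulus if and only if the modulus satisfies Zygmund's condition. We also determine when all normal traces are measures. For bounded fields, this shows that the sufficient condition of Chen, Li and Torres is necessary, even if only divergence-free fields are considered.
\end{abstract}

\maketitle

\section{Introduction}

Let $m \ge 2$ and let $U \subset \R^m$ be an open set of finite measure, possibly with cracks. Denote its measure-theoretic exterior by $\ext U$ and its non-exterior boundary by
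$$
\Gamma := \p U \setminus \ext U .
$$
Ruf \cite[Thm.~4.4]{Ru} proved that $\DIV u(U)$ is controlled by $\|u\|_\infty$, for all bounded fields whose divergence is a finite measure, exactly when $\HH^{m-1}(\Gamma) < \infty$. This excludes fractal boundaries, and he proposed to reach them by using a norm of fractional order. We solve this problem for H\"older norms and identify all moduli of continuity to which the solution extends.

A \emph{modulus} is a bounded, nondecreasing function $\omega \colon (0,\infty) \to (0,\infty)$ such that $\omega(r)/r$ is nonincreasing. We allow $\omega(0) := \omega(0+)$ to be positive. Thus the fields with $|u(x)-u(y)| \le C\omega(|x-y|)$, which form the space $C^\omega$, are simply the bounded fields if $\omega \equiv 1$. Zygmund's condition asks for a constant $Z$ with
\begin{equation} \label{Z} \tag{Z}
r \int_r^\infty \frac{\omega(t)}{t^2} \dd t \le Z \omega(r) \quad \forall r > 0 .
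\end{equation}
It holds with $Z = 1/(1-\beta)$ if $\omega(r)/r^\beta$ is nonincreasing for some $0 \le \beta < 1$. To $\omega$ we attach the Hausdorff measure $\HH^h$ with gauge $h(r) := r^{m-1}\omega(r)$ and the perimeter
$$
P_\omega(E) := \omega(0) P(E) + \int_E \int_{\R^m \setminus E} k(|x-y|) \dd y \dd x, \qquad k(r) := \int_{(r,\infty)} \frac{\mathrm d\omega(t)}{t^{m+1}},
$$
where $P$ is the usual perimeter. Our criterion is
\begin{equation} \label{crit}
P_\omega(U) + \HH^h(\Gamma) < \infty .
\end{equation}
The following is an abridged version of Theorems \ref{thm:main} and \ref{thm:sharp}.

\begin{theorem} \label{thm:intro1}
Let $\omega$ satisfy \eqref{Z}. Then these statements are equivalent:
\begin{enumerate}[(i)]
\item There is a continuous linear functional $\ell$ on $C^\omega(U)$ with $\DIV u(U) = \ell(u)$ whenever $\DIV u$ is a finite measure on $U$;
\item Condition \eqref{crit} is satisfied;
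\item $U$ is an $L^1$-limit of smooth sets $U_n \subset\subset U$ with $\sup_n P_\omega(U_n) < \infty$.
\end{enumerate}
For every modulus that violates \eqref{Z}, some bounded open set satisfies (i) but not (ii).
\end{theorem}

For $\alpha$-H\"older fields, $0<\alpha<1$, condition \eqref{crit} reads
\begin{equation} \label{holder}
\int_U \int_{\R^m \setminus U} \frac{\mathrm dy \dd x}{|x-y|^{m+1-\alpha}} < \infty \quad \text{and} \quad \HH^{m-1+\alpha}(\Gamma) < \infty .
\end{equation}
In contrast to the bounded case, neither half of the condition can be omitted. Two stronger forms of the divergence theorem are characterized in Theorems \ref{thm:trace} and \ref{thm:bdry}.

\begin{theorem} \label{thm:intro2}
Let $\omega$ satisfy \eqref{Z}, and let $u$ range over the fields in $C^\omega(U)$ whose divergence is a finite measure on $U$.
\begin{enumerate}[(a)]
\item The zero extension of every $u$ has a finite measure as its divergence on $\R^m$ if and only if $P(U) + \HH^h(\Gamma) < \infty$. It is enough to test divergence-free $u$.
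\item If $\omega(0)=0$, then $\DIV u(U)$ is given by a linear functional of $u|_{\p U}$ that is continuous under uniform convergence within bounded subsets of $C^\omega(\p U)$ if and only if $P_\omega(U) < \infty$ and $\HH^h(\Gamma) = 0$.
\end{enumerate}
\end{theorem}

\emph{Strategy of proof.} The perimeter $P_\omega$ comes from a seminorm $V$ that has a coarea formula and a relative isoperimetric inequality. Comparing $V$ with a seminorm built from Gaussian averages shows that it is in duality with the divergences of $C^\omega$ fields. By the Hahn--Banach theorem, the divergence theorem then amounts to a uniform bound on the $V$-capacities of the compact subsets of $U$. Such a bound implies \eqref{crit} by a covering argument. For the converse, we cut out $\Gamma$ with bump functions and remove the remaining boundary, at no cost, by applying Mazur's lemma to mollifications of $\chi_U$. When \eqref{Z} fails, $C^\omega$ fields are nearly Lipschitz over long ranges of scales. At those scales we build into a Cantor set a pattern that is not the divergence of any Lipschitz field.

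\medskip
\emph{Relation to earlier results.} The case $\omega \equiv 1$ of Theorem \ref{thm:intro1} is the main theorem of \cite{Ru}, which we do not use. In that case, surface functionals for inner boundaries were constructed earlier by Sch\"onherr and Schuricht, see \cite{SS}, and the equivalence of (ii) and (iii) for bounded sets is due to Chen, Li and Torres \cite[Thm.~3.1]{CLT}; see also \cite{GHL}. We adapt the covering argument of \cite{CLT} in Proposition \ref{prop:sets}. For $\omega \equiv 1$, sufficiency in Theorem \ref{thm:intro2}(a) is contained in \cite[Thm.~4.2]{CLT} and \cite{Ru}. Ruf describes the zero extension property as formally weaker than his divergence theorem. Our converse shows that the two are equivalent, and so strengthens his theorem in its original setting as well.

Harrison and Norton \cite{HN} integrate $\alpha$-H\"older forms over $(m-1+\alpha)$-summable boundaries; see also Guseynov \cite{Gu}. Bouafia \cite{Bo} defines the flux by duality for every bounded open set satisfying the first half of \eqref{holder}, which is a weaker hypothesis. That flux depends only on the Lebesgue class of $\chi_U$, so it cannot detect cracks. Our results describe which cracks are compatible with a formula for $\DIV u(U)$ that is valid for all fields.

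Several of our tools are known for constant or power moduli. For these, Lemma \ref{lem:iso} is a Poincar\'e inequality as in \cite{BBM}, Corollary \ref{cor:frost} follows from the boxing inequalities of Gustin \cite{Gs} and of Ponce and Spector \cite{PS}, and Proposition \ref{prop:dual} is a familiar Sobolev or Besov duality, cf.\ \cite{Bo}. The use of Frostman measures and duality to produce fields with divergence on a given compact set comes from the theory of removable singularities \cite{PT,Po}. The counterexamples rest on the theorem of Preiss \cite{Pr} and McMullen \cite{Mc} that not every bounded function is the divergence of a Lipschitz field.

\medskip
\emph{Future directions.} We have no geometric replacement for \eqref{crit} for moduli such as $r\log(1/r)$. Moreover, continuity is measured here in the Euclidean distance. The inner distance of $U$ would let continuous fields jump across cracks and calls for a different criterion.

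\medskip
\emph{Structure of the paper.} Section \ref{sec:not} fixes notation. Section \ref{sec:V} develops the seminorm $V$. Section \ref{sec:main} proves the three characterizations, and Section \ref{sec:sharp} shows that \eqref{Z} is necessary. The appendix supplies the pattern used there.

\section{Notation and preliminary material} \label{sec:not}

Throughout, $m \ge 2$ and $U \subset \R^m$ is open with $0<|U|<\infty$. Balls are open. The sets $\inte E$ and $\ext E$ consist of the points where $E$ has density $1$ and $0$, respectively, and $\p_* E$ is the complement of their union. We use standard facts on functions of bounded variation from \cite{AFP}, including Federer's theorem that $\HH^{m-1}(\p_* E) = P(E)$ if $P(E)<\infty$. The mollifier $\rho_\e$ is radial, radially nonincreasing and supported in $\overline{B_\e(0)}$.

For a modulus $\omega$, put $\theta(r) := \omega(r)/r$, $\theta(\infty) := 0$ and $\omega(\infty) := \sup \omega$. A modulus is continuous and subadditive, and $\omega(sr) \le s\,\omega(r)$, $h(sr) \le s^m h(r)$ for $s \ge 1$. Let $\mathrm d\omega$ be the finite measure on $[0,\infty)$ that gives $[0,r]$ the mass $\omega(r)$. Its only possible atom is at $0$. By Fubini's theorem, \eqref{Z} is the same as
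\begin{equation} \label{Z2}
\int \min\{1, r/t\} \dd\omega(t) \le Z\omega(r) \quad \forall r>0,
\end{equation}
where the integrand is $1$ at $t=0$. Condition \eqref{Z} also gives $Z\theta(r) \ge \theta(1)\log(1/r)$, so that $\theta(r) \to \infty$ as $r \to 0$.

For $0<\delta\le\infty$, let $\HH^h_\delta(S)$ be the infimum of $\sum_i h(r_i)$ over countable covers of $S$ by balls of radii $r_i \le \delta$, and let $\HH^h := \sup_\delta \HH^h_\delta$. Note that $\HH^h$ and $\HH^h_\infty$ have the same null sets. \emph{Frostman's lemma} \cite[Thm.~5.1.12]{AH} states that every compact set $K$ carries a measure $\mu \ge 0$ with $\mu(B_r(x)) \le h(r)$ for all balls and $\mu(K) \ge c_m \HH^h_\infty(K)$.

For a Borel set $E$, the Banach space $C^\omega(E)$ consists of the Borel fields $u \colon E \to \R^m$ for which
$$
[u] := \sup_{x \ne y} \frac{|u(x)-u(y)|}{\omega(|x-y|)}
$$
is finite, with the norm $\|u\|_\omega := \sup|u| + [u]$. Each such field has an extension to $\R^m$ for which $\sup |u|$ and $[u]$ grow at most by the factor $\sqrt m$. Indeed, for $x \notin E$ take McShane's formula $\inf_{y \in E} \big(u_i(y) + [u]\,\omega(|x-y|)\big)$, which is upper semicontinuous in $x$, and truncate at $\pm\sup|u_i|$. We use this extension without further mention.

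Let $\DM(U)$ be the space of $u \in C^\omega(U)$ whose distributional divergence in $U$ is a finite signed measure. Adapting the terminology of \cite{Ru}, we call
$$
A_\omega(U) := \sup\{ \DIV u(U) \colon u \in \DM(U),\ [u] \le 1 \}
$$
the \emph{$\omega$-anexometer} of $U$. Finally, for $0<\delta<\infty$ set
$$
S_\delta := \{ x \in \R^m \setminus U \colon |U \cap B_r(x)| \ge \tfrac34 |B_r(x)| \text{ for } 0<r\le\delta \}.
$$
These sets are closed, and they are bounded because $|U|<\infty$. They increase as $\delta \downarrow 0$. Since $\Gamma = \p_* U \cup (\inte U \setminus U)$, and since $\rho_\e$ is an average of normalized indicators of balls,
\begin{equation} \label{S}
\Gamma = \p_* U \cup \bigcup_{\delta>0} S_\delta, \qquad \chi_U * \rho_\e \ge \tfrac34 \text{ on } S_\delta \text{ for } \e \le \delta .
\end{equation}

In Sections \ref{sec:V} and \ref{sec:main} we assume \eqref{Z}, and $c, C$ denote positive constants that depend only on $m$ and $Z$.

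\section{Functions of bounded nonlocal variation} \label{sec:V}

\subsection{Definition and structure theory}

\begin{definition}
For $f \in L^1(\R^m)$ and $t>0$, let $\tau_f(z) := \|f(\cdot+z)-f\|_1$ and
$$
D_t(f) := \frac{1}{2t^{m+1}} \int_{|z|<t} \tau_f(z) \dd z, \qquad D_0(f) := \|Df\|(\R^m) \in [0,\infty].
$$
The \emph{nonlocal variation} of $f$ is $V(f) := \int D_t(f) \dd\omega(t)$.
\end{definition}

With the convention $0 \cdot \infty = 0$, Fubini's theorem gives
\begin{equation} \label{kernel}
V(f) = \omega(0)\|Df\|(\R^m) + \frac12 \iint |f(x)-f(y)|\, k(|x-y|) \dd x \dd y .
\end{equation}
In particular, $V(\chi_E) = P_\omega(E)$ if $|E|<\infty$.

\begin{lemma} \label{lem:basic}
Let $f \in L^1(\R^m)$.
\begin{enumerate}[(i)]
\item $V$ is a lower semicontinuous seminorm on $L^1(\R^m)$ with values in $[0,\infty]$. It satisfies $V(f*\rho_\e) \le V(f)$, and $V(\Phi \circ f) \le \Lip(\Phi) V(f)$ if $\Phi(0)=0$.
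\item If $f \ge 0$, then $V(f) = \int_0^\infty P_\omega(\{f>s\}) \dd s$.
\item $V(f) \le C\omega(\infty)\|Df\|(\R^m)$. For every ball $B_r(x)$, there is $\psi \in C_c^\infty(B_{2r}(x);[0,1])$ with $\psi = 1$ on $B_r(x)$ and $V(\psi) \le Ch(r)$.
\item $\tau_f(z) \le C(t+|z|)D_t(f)$ and $\theta(|z|)\tau_f(z) \le CV(f)$ for $t \ge 0$ and $z \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) hold for each summand in \eqref{kernel}. For the first summand they are standard. For the second, use Fatou's lemma, the triangle inequality and $|a-b| = \int_0^\infty |\chi_{\{a>s\}} - \chi_{\{b>s\}}| \dd s$ for $a,b \ge 0$.

For (iii), note that $D_t(f) \le C\min\{\|Df\|(\R^m), \|f\|_1/t\}$. A standard cut-off function thus has $D_t(\psi) \le Cr^{m-1}\min\{1,r/t\}$, and \eqref{Z2} applies.

The first estimate in (iv) is classical for $t=0$. If $|z|<t/2$, then averaging $\tau_f(z) \le \tau_f(y)+\tau_f(z-y)$ over $|y|<t/2$ gives $\tau_f(z) \le CtD_t(f)$. A general $z$ is a sum of at most $1+2|z|/t$ such vectors. The second estimate follows by integrating the first over $t \in [0,|z|]$ against $\mathrm d\omega$.
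\end{proof}

If $|E|+P_\omega(E)<\infty$, then
$$
\lambda_E(B) := \omega(0)P(E;B) + \frac12\int_B \int_{\R^m} |\chi_E(x)-\chi_E(y)|\,k(|x-y|) \dd y \dd x
$$
defines a Borel measure of total mass $P_\omega(E)$.

\begin{lemma} \label{lem:iso}
Let $|E|+P_\omega(E)<\infty$, let $B$ be a ball of radius $r$, and let $d := |E \cap B|/|B|$. Then $d(1-d)h(r) \le C\lambda_E(B)$.
\end{lemma}

\begin{proof}
Let $0<t\le r$ and $n := \lceil 2r/t \rceil \le 3r/t$. For $x,y \in B$, the points $x_i := x+\frac in(y-x)$, $0 \le i \le n$, lie in $B$ and satisfy $|x_{i+1}-x_i|<t$. The linear map $(x,y) \mapsto (x_i,x_{i+1})$ has determinant $n^{-m}$. By the triangle inequality,
\begin{align*}
2d(1-d)|B|^2 &= \int_B\int_B |\chi_E(x)-\chi_E(y)| \dd y \dd x \\
&\le n^{m+1} \int_B \int_{B_t(x)} |\chi_E(x)-\chi_E(y)| \dd y \dd x .
\end{align*}
Hence $d(1-d)r^{m-1}$ is at most $Ct^{-m-1}$ times the last double integral. The corresponding bound for $t=0$ is the Poincar\'e inequality $d(1-d)r^{m-1} \le CP(E;B)$. Now integrate over $t \in [0,r]$ against $\mathrm d\omega$.
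\end{proof}

\begin{corollary} \label{cor:ess}
Let $|E|+P_\omega(E)<\infty$. Then $\HH^h(\p_* E) \le CP_\omega(E)$. If $\omega(0)=0$, then $\HH^h(\p_* E)=0$.
\end{corollary}

\begin{proof}
If $\omega(0)>0$, then $\HH^h \le C\omega(0)\HH^{m-1}$ and Federer's theorem applies. Let $\omega(0)=0$, so that $\lambda_E$ is absolutely continuous. The density $d(x,r)$ of $E$ in $B_r(x)$ is continuous in $r$. Therefore $\p_* E$ is the union of the Lebesgue null sets
$$
F_j := \{x \colon \limsup_{r \to 0} d(x,r)(1-d(x,r)) > 1/j\}.
$$
Lemma \ref{lem:iso} and Vitali's $5r$-covering lemma give $\HH^h(F_j) \le Cj\lambda_E(O)$ for every open $O \supset F_j$. The right side can be made arbitrarily small.
\end{proof}

\begin{corollary} \label{cor:frost}
Let $K$ be compact and $0<\delta\le\infty$. There is a finite, nonatomic measure $\mu \ge 0$ on $K$ such that $\mu(K) \ge c\HH^h_\delta(K)$ and
$$
\int |f| \dd\mu \le C\big(V(f)+\theta(\delta)\|f\|_1\big) \quad \forall f \in C_c^\infty(\R^m).
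$$
\end{corollary}

\begin{proof}
Let $\delta<\infty$ and cover $K$ by finitely many closed cubes $Q$ of diameter $\delta$ from a grid. Each $Q$ lies in a ball of radius $\delta$, so $\HH^h_\infty(K \cap Q) = \HH^h_\delta(K \cap Q)$. The sum $\mu$ of the Frostman measures of the sets $K \cap Q$ thus satisfies $\mu(K) \ge c\HH^h_\delta(K)$ and $\mu(B_r(x)) \le Ch(r)$ for $r \le \delta$. In particular, it has no atoms.

Let $E$ be bounded and open with $P_\omega(E)<\infty$. Each $x \in E$ is the center of a ball $B$ of radius $r \le \delta/5$ such that either $E$ has density $\frac12$ in $B$, or $r = \delta/5$ and the density exceeds $\frac12$. In both cases $h(r) \le C(\lambda_E(B)+\theta(\delta)|E \cap B|)$. Vitali's lemma yields
$$
\mu(E) \le C\big(P_\omega(E)+\theta(\delta)|E|\big).
$$
Apply this to $E = \{|f|>s\}$ and integrate in $s$. For $\delta=\infty$, take the Frostman measure of $K$. It satisfies the inequality just proved for every finite $\delta$, and $\theta(\delta) \to 0$ as $\delta \to \infty$.
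\end{proof}

\subsection{Approximation by smooth functions}

For compact $K \subset U$, let
$$
\CAP(K,U) := \inf\{V(f) \colon f \in C_c^\infty(U),\ f \ge 1 \text{ on } K\},
$$
and let $\CAP(U) := \sup_K \CAP(K,U)$. An \emph{exhaustion} is a sequence $f_n \in C_c^\infty(U;[0,1])$ that eventually equals $1$ on each compact subset of $U$.

For $0<\e<\frac12$, fix a smooth $\Phi_\e \colon \R \to [0,1]$ that vanishes on $(-\infty,\e]$, equals $1$ on $[1,\infty)$ and has $\Lip(\Phi_\e) \le 1+2\e$. Composing almost optimal functions with $\Phi_\e$, we obtain an exhaustion with
\begin{equation} \label{exh}
\limsup_n V(f_n) \le \CAP(U).
\end{equation}
Conversely, $\CAP(U) \le \liminf_n V(f_n)$ for every exhaustion.

\begin{theorem} \label{thm:approx}
There holds $\CAP(U) \le P_\omega(U)+C\HH^h(\Gamma)$.
\end{theorem}

\begin{proof}
We may assume that the right side is finite. Fix $0<\e<\frac12$ and a nonempty compact set $K \subset U$, and put $d := \dist(K,\R^m \setminus U)$. Cover $\Gamma$ by balls $B_i$ that meet $\Gamma$ and have radii $r_i<d/3$ with $\sum_i h(r_i) \le \HH^h(\Gamma)+\e$. The associated functions $\psi_i$ from Lemma \ref{lem:basic}(iii) vanish on $K$.

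The closed set $F := \R^m \setminus (U \cup \bigcup_i B_i)$ is contained in $\ext U$. For $n>1/d$, the smooth functions $g_n := \chi_U * \rho_{1/n}$ take values in $[0,1]$, equal $1$ on $K$ and vanish at infinity. They converge to $0$ at every point of $F$, hence weakly in $C_0(F)$ by dominated convergence. By Mazur's lemma, a finite convex combination $g$ of them satisfies $g<\e$ on $F$. Also $V(g) \le P_\omega(U)$ by Lemma \ref{lem:basic}(i).

The set $\{g \ge \e\} \setminus U$ is compact and disjoint from $F$. It is therefore covered by finitely many balls $B_i$, $i \in I$. The function $\tilde g := g-\sum_{i \in I}\psi_i$ equals $1$ on $K$ and is less than $\e$ outside $U$. Thus the compact set $\{\tilde g \ge \e\}$ lies in $U$, and $\Phi_\e \circ \tilde g \in C_c^\infty(U)$. Consequently,
$$
\CAP(K,U) \le (1+2\e)V(\tilde g) \le (1+2\e)\big(P_\omega(U)+C\HH^h(\Gamma)+C\e\big).
$$
Let $\e \to 0$.
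\end{proof}

\subsection{A Gaussian seminorm}

To connect $V$ with vector fields, we use Gaussian averages, as in De Giorgi's original definition of the perimeter. Let $G_t$ be the centered Gaussian density with covariance $t^2 I$, and let $G_0$ be the Dirac mass. For $f \in W^{1,1}(\R^m)$, put
$$
N_t := \|G_t * \nabla f\|_1, \qquad W(f) := \int N_t \dd\omega(t).
$$
The function $N_t$ is continuous on $[0,\infty)$ and nonincreasing by the semigroup property. It tends to $0$ because $N_t \le C\|f\|_1/t$. For $0<s<N_0$ we thus have $\{t \colon N_t>s\} = [0,r_s)$ with $0<r_s<\infty$, and
\begin{equation} \label{layer}
W(f) = \int_0^{N_0} \omega(r_s) \dd s .
\end{equation}

\begin{lemma} \label{lem:VW}
For $f \in W^{1,1}(\R^m)$, we have $cW(f) \le V(f) \le CW(f)$.
\end{lemma}

\begin{proof}
We have $N_0 = D_0(f)$. For $t>0$, Lemma \ref{lem:basic}(iv) and $\int \nabla G_t = 0$ give
$$
N_t \le \int |\nabla G_t(z)|\,\tau_f(z) \dd z \le CD_t(f),
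$$
which proves the first inequality. Next,
$$
\p_t G_t * f = t\Delta G_t * f = t\sum_i \p_i G_{t/\sqrt2} * G_{t/\sqrt2} * \p_i f
$$
has $L^1$-norm at most $CN_{t/\sqrt2}$. Hence $\|f-G_t*f\|_1 \le C\int_0^t N_r \dd r$. For $|z|<t$, we have $\tau_f(z) \le 2\|f-G_t*f\|_1+tN_t$. It follows that
$$
D_t(f) \le \frac Ct \int_0^t N_r \dd r = C\int_0^{N_0} \min\{1,r_s/t\} \dd s .
$$
The resulting bound also holds at $t=0$. Integrate it against $\mathrm d\omega$ and use \eqref{Z2} and \eqref{layer}.
\end{proof}

\begin{proposition} \label{prop:dual}
\begin{enumerate}[(i)]
\item For $u \in C^\omega(\R^m)$ and $f \in W^{1,1}(\R^m)$,
$$
\Big|\int u \cdot \nabla f \dd x\Big| \le C[u]V(f).
$$
\item Let $\nu$ be a finite signed measure on an open set $O$ such that $\int f \dd\nu \le MV(f)$ for all $f \in C_c^\infty(O)$. Then there is $u \in C^\omega(\R^m)$ with $\DIV u = \nu$ in $O$, $[u] \le CM$ and $\sup|u| \le C\omega(\infty)M$.
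\end{enumerate}
\end{proposition}

\begin{proof}
(i) Assume $N_0>0$ and choose $0=t_0<t_1<\dots$ with $N_{t_i} = 2^{-i}N_0$. Let $T_i$ be convolution with $G_{t_i}$. These operators are symmetric and commute, and $\|T_i^2\nabla f\|_1 \to 0$. Telescoping gives
$$
\int u \cdot \nabla f \dd x = \sum_{i \ge 0} \int (T_i-T_{i+1})u \cdot (T_i+T_{i+1})\nabla f \dd x .
$$
Since $\omega(t|z|) \le (1+|z|)\omega(t)$, we have $|G_t*u-u| \le C[u]\omega(t)$. The sum is therefore at most $C[u]\sum_i 2^{-i}N_0\,\omega(t_{i+1})$ in absolute value. For $2^{-i-2}N_0<s<2^{-i-1}N_0$ we have $r_s>t_{i+1}$, so the last series is at most $4W(f)$ by \eqref{layer}. Apply Lemma \ref{lem:VW}.

(ii) The function $(t,x) \mapsto G_t*\nabla f(x)$ has norm $W(f)$ in $L^1(\mathrm d\omega \otimes \mathrm dx;\R^m)$. By Lemma \ref{lem:VW} and the Hahn--Banach theorem, there is a Borel field $(t,x) \mapsto g_t(x)$ with $|g_t(x)| \le CM$ and
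$$
\int f \dd\nu = -\iint g_t \cdot (G_t*\nabla f) \dd x \dd\omega(t) \quad \forall f \in C_c^\infty(O).
$$
Then $u := \int G_t*g_t \dd\omega(t)$ has divergence $\nu$ in $O$ and is bounded by $C\omega(\infty)M$. Finally,
$$
|G_t*g_t(x)-G_t*g_t(y)| \le CM\min\{1,|x-y|/t\},
$$
so $[u] \le CM$ by \eqref{Z2}.
\end{proof}

\section{Equivalent conditions for a finite $\omega$-anexometer} \label{sec:main}

For every exhaustion $f_n$ and every $u \in \DM(U)$, dominated convergence gives
\begin{equation} \label{flux}
\DIV u(U) = -\lim_n \int u \cdot \nabla f_n \dd x .
\end{equation}

\begin{proposition} \label{prop:cap}
There holds $c\CAP(U) \le A_\omega(U) \le C\CAP(U)$. Moreover, $\CAP(U)=\infty$ if and only if there is $u \in C^\omega(U)$ whose divergence is a nonnegative Radon measure of infinite mass on $U$.
\end{proposition}

\begin{proof}
Let $\CAP(U)<\infty$. The upper bound follows from \eqref{exh}, \eqref{flux} and Proposition \ref{prop:dual}(i). With Fatou's lemma in place of \eqref{flux}, the same argument shows that every nonnegative divergence has finite mass.

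For the lower bound, let $K \subset U$ be compact and consider
$$
p(\varphi) := \inf\{V(f) \colon f \in C_c^\infty(U),\ f \ge \varphi \text{ on } K\}, \qquad \varphi \in C(K).
$$
This functional is finite and sublinear, and it vanishes for $\varphi \le 0$. The Hahn--Banach theorem provides a linear functional $\mu \le p$ with $\mu(1) = p(1) = \CAP(K,U)$. It is positive, hence a measure on $K$, and $\int f \dd\mu \le V(f)$ for $f \in C_c^\infty(U)$. By Proposition \ref{prop:dual}(ii), $\mu = \DIV u_K$ in $U$, where $[u_K] \le C$ and $\sup|u_K| \le C\omega(\infty)$. Thus $\CAP(K,U) \le CA_\omega(U)$.

If $\CAP(U)=\infty$, choose $K_n$ with $\CAP(K_n,U) \ge 4^n$. The series $\sum_n 2^{-n}u_{K_n}$ converges in $C^\omega(U)$, and its divergence is nonnegative with infinite mass.
\end{proof}

\begin{proposition} \label{prop:sets}
There are smooth open sets $U_n \subset\subset U$ with $|U \setminus U_n| \to 0$ and $\limsup_n P_\omega(U_n) \le \CAP(U)$. Every sequence of open sets $U_n \subset\subset U$ with $|U \setminus U_n| \to 0$ satisfies
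$$
P_\omega(U)+\HH^h(\Gamma) \le C\liminf_n P_\omega(U_n).
$$
\end{proposition}

\begin{proof}
Take an exhaustion with \eqref{exh}. By Lemma \ref{lem:basic}(ii) and Sard's theorem, $f_n$ has a regular value $s_n \in (0,1)$ with $P_\omega(\{f_n>s_n\}) \le V(f_n)$. These superlevel sets prove the first claim.

For the second, suppose that $M := \liminf_n P_\omega(U_n)$ is finite, and pass to a subsequence along which $P_\omega(U_n) \to M$. Lower semicontinuity gives $P_\omega(U) \le M$, so $\HH^h(\p_* U) \le CM$ by Corollary \ref{cor:ess}.

Let $0<\delta\le\eta$, and let $n$ be so large that $|U \setminus U_n|<\frac14|B_\delta(0)|$. For $x \in S_\eta$, the density of $U_n$ in $B_r(x)$ exceeds $\frac12$ at $r=\delta$. It vanishes for small $r$ because $x \notin \overline{U_n}$. Hence it equals $\frac12$ for some $r<\delta$. Lemma \ref{lem:iso} and Vitali's lemma give $\HH^h_{5\delta}(S_\eta) \le CP_\omega(U_n)$. Let $n \to \infty$, then $\delta \to 0$, then $\eta \to 0$, and use \eqref{S}.
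\end{proof}

\begin{theorem} \label{thm:main}
Let $\omega$ be a modulus satisfying \eqref{Z}, and let $U \subset \R^m$ be open with $0<|U|<\infty$. Then
\begin{equation} \label{twosided}
c\big(P_\omega(U)+\HH^h(\Gamma)\big) \le A_\omega(U) \le C\big(P_\omega(U)+\HH^h(\Gamma)\big),
\end{equation}
with constants depending only on $m$ and $Z$, and these statements are equivalent:
\begin{enumerate}[(i)]
\item $A_\omega(U)<\infty$;
\item There is $\ell \in C^\omega(U)'$ with $\DIV u(U) = \ell(u)$ for all $u \in \DM(U)$;
\item $P_\omega(U)+\HH^h(\p U \setminus \ext U)<\infty$;
\item There are smooth open sets $U_n \subset\subset U$ with $\chi_{U_n} \to \chi_U$ in $L^1$ and $\sup_n P_\omega(U_n)<\infty$;
\item There is an exhaustion $f_n$ with $\sup_n V(f_n)<\infty$;
\item Every $u \in C^\omega(U)$ with $\DIV u \ge 0$ in $U$ satisfies $\DIV u(U)<\infty$.
\end{enumerate}
The functional in (ii) can be chosen to vanish on all fields with compact support in $U$.
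\end{theorem}

\begin{proof}
By Theorem \ref{thm:approx} and Proposition \ref{prop:sets}, $\CAP(U)$ is comparable to $P_\omega(U)+\HH^h(\Gamma)$, and its finiteness is equivalent to (iii) and to (iv). It is equivalent to (v) by \eqref{exh} and the sentence following it. Proposition \ref{prop:cap} adds (i) and (vi) and gives \eqref{twosided}.

(v)$\implies$(ii): let $\ell(u)$ be a Banach limit of $-\int u \cdot \nabla f_n \dd x$. This functional is bounded by Proposition \ref{prop:dual}(i), satisfies the formula by \eqref{flux}, and vanishes on compactly supported fields.

(ii)$\implies$(i): for $x_0 \in U$, the field $u-u(x_0)$ has the same divergence as $u$ and norm at most $(1+\omega(\infty))[u]$.
\end{proof}

Write $\chi_U u$ for the extension of $u|_U$ by zero. The normal trace of $u \in \DM(U)$ is the distribution $\varphi \mapsto \int_U u \cdot \nabla\varphi \dd x + \int_U \varphi \dd\DIV u$ on $\R^m$. It is a finite measure if and only if $\DIV(\chi_U u)$ is one.

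\begin{theorem} \label{thm:trace}
Under the hypotheses of Theorem \ref{thm:main}, these statements are equivalent:
\begin{enumerate}[(i)]
\item $\DIV(\chi_U u)$ is a finite measure on $\R^m$ for every $u \in \DM(U)$;
\item The same holds for every $u \in C^\omega(U)$ with $\DIV u = 0$ in $U$;
\item $P(U)+\HH^h(\Gamma)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is trivial.

(iii)$\implies$(i): by Lemma \ref{lem:basic}(iii) and Theorem \ref{thm:main}, there is an exhaustion with $M := \sup_n V(f_n) < \infty$. Extend $u$ to a field in $C^\omega(\R^m)$. Let $\varphi \in C_c^\infty(\R^m)$ with $|\varphi| \le 1$, and put $w := \varphi u$ and $w_\e := w*\rho_\e$. Testing $\DIV u$ with $\varphi f_n$ gives
\begin{equation} \label{normaltrace}
\int_U u \cdot \nabla\varphi \dd x + \int_U \varphi \dd\DIV u = -\lim_n \int w \cdot \nabla f_n \dd x .
\end{equation}
For $|x-y| \le \e$, we have $|w(x)-w(y)| \le L_\e\,\omega(|x-y|)$ with
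$$
L_\e := [u]+\sup|u|\,\|\nabla\varphi\|_\infty/\theta(\e).
$$
The field $w_\e$ satisfies the same estimate, and $|w-w_\e| \le L_\e\,\omega(\e)$. Treating distances below and above $\e$ separately, we find $[w-w_\e] \le 2L_\e$. Moreover, $-\int w_\e \cdot \nabla f_n \dd x \to \int_U \DIV w_\e \dd x$. By Proposition \ref{prop:dual}(i), the absolute value of \eqref{normaltrace} is thus at most $\sup|u|\,P(U)+CL_\e M$. As $\e \to 0$, we have $L_\e \to [u]$, and the bound becomes independent of $\varphi$.

(ii)$\implies$(iii): constant fields show that $P(U)<\infty$. The divergence-free fields form a closed subspace of $C^\omega(U)$. By the closed graph theorem, there is $M$ such that
\begin{equation} \label{graph}
\|\DIV(\chi_U u)\|(\R^m) \le M\|u\|_\omega
\end{equation}
on this subspace. By \eqref{S} and Corollary \ref{cor:ess}, it suffices to bound $\HH^h_\delta(K)$ for $K = S_\eta$ independently of $\delta,\eta \in (0,\infty)$.

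Take $\mu$ from Corollary \ref{cor:frost}. For $f \in C_c^\infty(\R^m)$, let $\bar f := f*\rho_{\delta/2}*\rho_{\delta/2}$. Lemma \ref{lem:basic} gives $\theta(\delta)\|f-\bar f\|_1 \le CV(f)$ and $V(f-\bar f) \le 2V(f)$. Therefore
$$
\int |f-\bar f| \dd\mu \le CV(f).
$$
Lemma \ref{lem:basic}(iv) and $\int \nabla\rho_{\delta/2} = 0$ also give
$$
\|\nabla\bar f\|_\infty \le \|\rho_{\delta/2}\|_\infty \|f*\nabla\rho_{\delta/2}\|_1 \le LV(f),
$$
where $L$ depends on $\delta$ but not on $f$. Choose $s>0$ with $sL\mu(K) \le 1$ and partition $K$ into finitely many Borel sets of diameter at most $s$. Since $\mu$ has no atoms, there is a Borel function $g \colon K \to \{-1,1\}$ whose $\mu$-integral over each of them vanishes. Then $|\int \bar f g \dd\mu| \le V(f)$, and altogether $\int fg \dd\mu \le CV(f)$.

By Proposition \ref{prop:dual}(ii), $g\mu = \DIV u$ in $\R^m$ with $\|u\|_\omega \le C(1+\omega(\infty))$. This field is divergence-free in $U$. Put $\chi_\e := \chi_U*\rho_\e$. For $\varphi \in C_c^\infty(\R^m)$ with $|\varphi| \le 1$,
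$$
\int \varphi\chi_\e g \dd\mu = -\int \chi_\e u \cdot \nabla\varphi \dd x - \int \varphi u \cdot \nabla\chi_\e \dd x .
$$
Along some sequence $\e \to 0$, the functions $\chi_\e$ converge weakly in $L^2(\mu)$ to a function $a$, and $a \ge \frac34$ by \eqref{S}. From \eqref{graph} and $\|\nabla\chi_\e\|_1 \le P(U)$, we obtain $\int \varphi ag \dd\mu \le (M+P(U))\|u\|_\omega$. The supremum over $\varphi$ yields
$$
c\HH^h_\delta(K) \le \tfrac34\mu(K) \le C(1+\omega(\infty))(M+P(U)),
$$
as required.
\end{proof}

If $\omega(0)=0$, the fields in $C^\omega(U)$ are uniformly continuous and have boundary values. Call a linear functional on $C^\omega(E)$ \emph{boundedly continuous} if it tends to $0$ along every sequence $w_j$ with $\sup|w_j| \to 0$ and $\sup_j [w_j]<\infty$.

\begin{theorem} \label{thm:bdry}
In addition to the hypotheses of Theorem \ref{thm:main}, let $\omega(0)=0$. Then these statements are equivalent:
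\begin{enumerate}[(i)]
\item There is a boundedly continuous linear functional $\ell$ on $C^\omega(\p U)$ with $\DIV u(U) = \ell(u|_{\p U})$ for all $u \in \DM(U)$;
\item $P_\omega(U)<\infty$ and $\HH^h(\Gamma)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i): Theorem \ref{thm:approx} gives an exhaustion with $\limsup_n V(f_n) \le V(\chi_U)$. The functions $(f_n(x)-f_n(y))k(|x-y|)$ converge almost everywhere, and their $L^1$-norms converge to the norm of the limit. Hence they converge in $L^1$, that is, $V(f_n-\chi_U) \to 0$. For the same reason, $V(\chi_U*\rho_{1/n}-\chi_U) \to 0$. By Proposition \ref{prop:dual}(i), the limits
$$
L(u) := -\lim_n \int u \cdot \nabla f_n \dd x = -\lim_n \int u \cdot \nabla(\chi_U*\rho_{1/n}) \dd x
$$
exist and agree for $u \in C^\omega(\R^m)$, and the convergence is uniform on $\{[u] \le 1\}$. So $L$ is boundedly continuous.

The second expression shows that $L$ annihilates each field that vanishes within a fixed distance of $\p U$. If $u=0$ on $\p U$, then the field $u^\e$ with components $\operatorname{sgn}(u_i)(|u_i|-\e)^+$ is of this kind. As $u^\e \to u$ uniformly and $[u^\e] \le [u]$, we get $L(u)=0$. Thus $L$ induces a functional $\ell$ on $C^\omega(\p U)$. It is boundedly continuous by the extension bounds of Section \ref{sec:not}, and \eqref{flux} gives the formula.

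(i)$\implies$(ii): the functional $\ell$ is norm continuous, so $P_\omega(U)<\infty$ by Theorem \ref{thm:main}, and $\HH^h(\p_* U)=0$ by Corollary \ref{cor:ess}. Apply Corollary \ref{cor:frost} with $K = S_\eta$ and $\delta=\infty$. By Proposition \ref{prop:dual}(ii), the resulting measure is $\mu = \DIV u$ for some $u \in C^\omega(\R^m)$. The fields $u_\e := u*\rho_\e$ converge uniformly to $u$ with $[u_\e] \le [u]$. By \eqref{S} and (i),
$$
\tfrac34\mu(K) \le \int \chi_U*\rho_\e \dd\mu = \DIV u_\e(U) \to \DIV u(U) = 0 .
$$
Hence $\HH^h(S_\eta)=0$ for every $\eta$, and $\HH^h(\Gamma)=0$.
\end{proof}

\emph{Remarks}:
\begin{enumerate}
\item Let $\omega \equiv 1$. Then $[u]$ is the oscillation of $u$, so the quantity $\|\chi_U\|_{BF(U)}$ of \cite{Ru} lies between $A_\omega(U)$ and $2A_\omega(U)$. Also $P_\omega = P$, and $\HH^{m-1}(\Gamma)<\infty$ implies $P(U)<\infty$ by Federer's criterion \cite[4.5.11]{Fe}. All statements in Theorems \ref{thm:main} and \ref{thm:trace} are therefore equivalent to $\HH^{m-1}(\Gamma)<\infty$.

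\item Let $\omega(r) = \min\{r^\alpha,1\}$ with $0<\alpha<1$. Then $C^\omega$ is the space of bounded $\alpha$-H\"older fields, and $k(r) = \frac{\alpha}{m+1-\alpha}(r^{\alpha-m-1}-1)^+$. As $|U|<\infty$, conditions \eqref{crit} and \eqref{holder} are equivalent.

\item The two halves of \eqref{holder} are independent. Let $\gamma \subset \R^2$ be the closed Koch curve, so that $0<\HH^d(\gamma)<\infty$ for $d = \log4/\log3$. A large disc with $\gamma$ removed has finite perimeter. It satisfies the conditions of Theorem \ref{thm:main} exactly for $\alpha \ge d-1$, and those of Theorem \ref{thm:bdry} exactly for $\alpha>d-1$. On the other hand, the domain enclosed by $\gamma$ has $\p_* U = \Gamma = \gamma$. At $\alpha = d-1$ it satisfies the second half of \eqref{holder}, but it violates the first by Corollary \ref{cor:ess}.
\end{enumerate}

\section{Necessity of Zygmund's condition} \label{sec:sharp}

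In this section, $\omega$ is a modulus that violates \eqref{Z}, and $c, C$ depend only on $m$. Necessarily $\omega(0)=0$, since the left side of \eqref{Z} is at most $\omega(\infty)$. Write $\theta_n := \theta(2^{-n})$ and note that $\theta_n \le \theta_{n+1} \le 2\theta_n$.

\begin{lemma} \label{lem:flat}
For every $j \ge 1$, there are arbitrarily large $n$ with $\theta_{n+j} \le 2\theta_n$.
\end{lemma}

\begin{proof}
Otherwise there are $j$ and $N$ such that $\theta_n \le \frac12\theta_{n+j}$ for $n \ge N$. Then $\sum_{i=N}^n \theta_i \le 2j\theta_n$, so $\int_r^{2^{-N}} \theta(t)\,t^{-1} \dd t \le 4j\theta(r)$ for $r<2^{-N}$. For $r \ge 2^{-N}$,
$$
\int_r^\infty \frac{\theta(t)}{t} \dd t \le \frac{\omega(\infty)}{r} \le \frac{\omega(\infty)}{\omega(2^{-N})}\,\theta(r).
$$
Since $\theta$ is nonincreasing, the two estimates give \eqref{Z}.
\end{proof}

\begin{proposition} \label{prop:cantor}
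Let $\theta$ be unbounded. Every closed dyadic cube contains a compact Lebesgue null set $K$ with $\HH^h(K) \ge c$ and the following property. Let $O \supset K$ be open, let $u \in C^\omega(\R^m)$, and let $\nu$ be a finite signed measure on $O$ with $|\nu|(K)=0$. If $\DIV u = \nu$ in $O \setminus K$, then $\DIV u = \nu$ in $O$.
\end{proposition}

\begin{proof}
Let $A \subset (0,1)^m$ be the set from Lemma \ref{lem:pattern}. Choose unions $A_j$ of closed dyadic subcubes of $[0,1]^m$ of side $2^{-j}$ such that $|A_j \triangle A| \to 0$. Fix $j_0 \ge 1$ with $|A_j| \ge \frac14$ for $j \ge j_0$.

\emph{Step 1: construction.} Starting from the given cube, we define families $\QQ_n$ of closed dyadic cubes of side $2^{-n}$ for an infinite set of levels $n$. We keep track of
$$
q_n := \frac{1}{\#\QQ_n \cdot h(2^{-n})}.
$$
An \emph{ordinary step} leads from level $n$ to level $n+1$.
\begin{itemize}
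\item If $q_n \ge 1$, keep all children of every cube. Then $q_{n+1} = q_n\theta_n/\theta_{n+1} \in [q_n/2,q_n]$.
\item If $q_n<1$, keep one child of every cube. Then $q_{n+1} = 2^m q_n\theta_n/\theta_{n+1} \in [2q_n,2^m q_n]$.
\end{itemize}
In both cases $q_{n+1} \le \max\{q_n,2^m\}$. Since $\theta_n \to \infty$, repeated ordinary steps lead from any value into $[\frac12,2^m]$, and they never leave this interval.

For $j=j_0,j_0+1,\dots$ in turn, perform ordinary steps until a level $n_j$ is reached with
\begin{equation} \label{level}
\tfrac12 \le q_{n_j} \le 2^m, \qquad \theta_{n_j+j} \le 2\theta_{n_j}.
\end{equation}
This is possible by Lemma \ref{lem:flat}. Then pass directly to level $n_j+j$, replacing each $Q \in \QQ_{n_j}$ by the cubes of the homothetic copy of $A_j$ in $Q$. This gives $q_{n_j+j} \le q_{n_j}/|A_j| \le 2^{m+2}$. Hence $q_n \le 2^{m+2}$ at all levels $n \ge n_{j_0}$.

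Let $K$ be the intersection of the sets $\bigcup\QQ_n$. Let $\mu_n$ be normalized Lebesgue measure on $\bigcup\QQ_n$. Each cube retains its mass at all later levels, so $\mu_n$ converges weakly* to a probability measure $\mu$ on $K$.

If $R$ is a dyadic cube of side $2^{-i}$ with $i \ge n_{j_0}$, then $\mu_n(R) \le 2^{m+2}h(2^{-i})$ at all levels $n \ge i$. When $i$ is a level, this is the bound on $q_i$. When $n_j<i<n_j+j$, it follows from
$$
\mu_n(R) \le 4 \cdot 2^{-m(i-n_j)} q_{n_j} h(2^{-n_j}) = 4q_{n_j} 2^{-mi}\theta_{n_j} \le 2^{m+2}h(2^{-i}).
$$
Thus $\mu(B_r(x)) \le Ch(r)$ for all $x$ and all small $r$, and $\HH^h(K) \ge c$. As $h(r) = o(r^{m-1})$, hyperplanes are $\mu$-null. So $\mu(Q) = 1/\#\QQ_n$ for $Q \in \QQ_n$. With $r_j := 2^{-n_j}$, \eqref{level} yields
\begin{equation} \label{mass}
h(r_j) \le 2\mu(Q) \quad \forall Q \in \QQ_{n_j}.
\end{equation}
In particular, $|K| \le 2/\theta(r_j) \to 0$.

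\emph{Step 2: the defect has a density.} Let $u$ and $\nu$ be as in the statement, normalized so that $[u] \le 1$. The distribution $T := \DIV u-\nu$ on $O$ is supported in $K$. Take a smooth nonnegative partition of unity $\psi_Q$, indexed by all dyadic cubes of side $r_j$, with $\psi_Q$ supported in the concentric cube $2Q$ and $|\nabla\psi_Q| \le C/r_j$. For $\varphi \in C_c^\infty(O)$, we have $T(\varphi) = \sum T(\varphi\psi_Q)$, where the sum runs over the cubes with $2Q \cap K \ne \emptyset$. Each of them equals or touches a cube of $\QQ_{n_j}$. If $x_Q$ is the center of $Q$, then subtracting $u(x_Q)$ from $u$ gives
$$
\Big|\int u \cdot \nabla(\varphi\psi_Q) \dd x\Big| \le Ch(r_j)\big(|\varphi(x_Q)|+r_j\|\nabla\varphi\|_\infty\big).
$$
Summing with the help of \eqref{mass}, we find
$$
|T(\varphi)| \le C\int|\varphi| \dd\mu + Cr_j\|\nabla\varphi\|_\infty + \|\varphi\|_\infty\, |\nu|\big(\{x \in O \colon \dist(x,K) \le Cr_j\}\big).
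$$
The last two terms tend to $0$ as $j \to \infty$. Therefore $T = g\mu$ for some $g \in L^\infty(\mu)$.

\emph{Step 3: the density vanishes.} For $\mu$-almost every $x$ and every $j$, the point $x$ is interior to a cube $Q_j = x_j+r_j[0,1]^m \in \QQ_{n_j}$. Since $\nu \perp \mu$, dyadic differentiation of measures shows that, for $\mu$-almost every $x$,
\begin{equation} \label{leb}
\frac{1}{\mu(Q_j)}\Big(\int_{Q_j}|g-g(x)| \dd\mu + |\nu|(\operatorname{int} Q_j)\Big) \to 0 .
\end{equation}
Fix such a point and define
$$
v_j(y) := \frac{r_j^{m-1}}{\mu(Q_j)}\big(u(x_j+r_j y)-u(x_j)\big), \qquad y \in [0,1]^m .
$$
For $s \ge 2^{-j}$, \eqref{level} gives $\omega(r_j s) \le 2s\,\omega(r_j)$. Together with \eqref{mass}, this implies
$$
|v_j(y)-v_j(y')| \le 4\max\{|y-y'|,2^{-j}\}.
$$
By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a Lipschitz field $v$. For $\varphi \in C_c^\infty((0,1)^m)$ and large $j$,
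$$
-\int v_j \cdot \nabla\varphi \dd y = \frac{1}{\mu(Q_j)} \int \varphi\Big(\frac{z-x_j}{r_j}\Big) \dd(g\mu+\nu)(z).
$$
After rescaling, $\mu$ gives equal mass to all cubes of $A_j$ and no mass to the rest of $[0,1]^m$. By \eqref{leb}, the right side therefore tends to $g(x)|A|^{-1}\int_A \varphi \dd y$. Thus $\DIV v = g(x)|A|^{-1}\chi_A$, and the choice of $A$ forces $g(x)=0$. Hence $T=0$.
\end{proof}

\begin{theorem} \label{thm:sharp}
For every modulus $\omega$ that violates \eqref{Z}, there is a bounded open set $U$ that satisfies (i) and (ii) of Theorem \ref{thm:main}, although $P_\omega(U)+\HH^h(\Gamma)=\infty$. If $\theta$ is unbounded, one can achieve $P(U)<\infty$ and $\HH^h(\Gamma)=\infty$.
\end{theorem}

\begin{proof}
Consider the disjoint dyadic cubes $R_i := [4^{-i},2 \cdot 4^{-i}]^m$, $i \ge 1$, in $O := (-1,1)^m$.

First let $\theta$ be unbounded. Take $K_i \subset R_i$ from Proposition \ref{prop:cantor}, and put $K := \{0\} \cup \bigcup_i K_i$ and $U := O \setminus K$. The set $K$ is compact and Lebesgue null. Hence $P(U)=P(O)$ and $K \subset \Gamma$, so $\HH^h(\Gamma)=\infty$. Extend $u \in \DM(U)$ to a field in $C^\omega(\R^m)$, and let $\nu$ be its divergence in $U$, extended by zero. Proposition \ref{prop:cantor}, applied near each $K_i$, gives $\DIV u = \nu$ in $O \setminus \{0\}$. A cut-off at the origin extends this to $O$, because $u$ is bounded and $m \ge 2$. Since $u$ is continuous,
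$$
\DIV u(U) = \nu(O) = \int_{\p O} u \cdot n_O \dd\HH^{m-1},
$$
where $n_O$ is the outer normal. This is (ii), and (i) follows by subtracting a constant from $u$.

Now let $\theta$ be bounded. Then fields in $C^\omega$ are Lipschitz, so $|\DIV u(U)| \le m[u]\,|U|\sup\theta$ and every bounded open set satisfies (i) and (ii). For all $r \le 1$, we have $\int_{(0,r)} t^{-1} \dd\omega(t) \ge \theta(r) \ge \theta(1)$. As this does not tend to $0$ with $r$, the integral is infinite. By Fubini's theorem, $k(|z|)$ is then not integrable near $0$, so $k(|x-y|)$ is not integrable over $R_i \times R_i$.

Cut $R_i$ into $2N$ congruent parallel slabs, and let $U_i$ be the union of the interiors of every second slab. As $N \to \infty$, the function $\chi_{U_i}(x)\chi_{R_i \setminus U_i}(y)$ converges weakly* to $\frac14$ in $L^\infty(R_i \times R_i)$. Testing with truncations of $k$ shows that $\int_{U_i}\int_{R_i \setminus U_i} k(|x-y|) \dd y \dd x \ge 1$ for large $N = N(i)$. The set $U := \bigcup_i U_i$ then has $P_\omega(U)=\infty$.
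\end{proof}

\appendix

\section{An indicator that is not a Lipschitz divergence}

We use the following theorem of McMullen \cite{Mc}; see also Preiss \cite{Pr}. For $m \ge 2$, some $f \in L^\infty(\R^m)$ is not the divergence of any Lipschitz field on $\R^m$.

\begin{lemma} \label{lem:pattern}
There is a measurable set $A \subset Q := (0,1)^m$ with $|A| \ge \frac12$ such that $\chi_A$ is not the divergence of a Lipschitz field on $Q$.
\end{lemma}

\begin{proof}
Since $1 = \DIV(x/m)$, we may pass to complements and ignore the condition on $|A|$. Suppose that every indicator is such a divergence. The measurable subsets of $Q$, modulo null sets, form a complete metric space under $|A \triangle B|$. Let $F_n$ consist of the sets whose indicator is the divergence of an $n$-Lipschitz field. Each $F_n$ is closed by the Arzel\`a--Ascoli theorem. By Baire's theorem, some $F_n$ contains a ball with center $A_0$ and radius $\e>0$.

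If $|B|<\e$, then $\chi_B = \chi_{A_0 \cup B}-\chi_{A_0 \setminus B}$ shows that $B \in F_{2n}$. Every set splits into a bounded number of such pieces, so all sets lie in a single $F_L$. By binary expansion, every measurable $f$ with $|f| \le 1$ is then the divergence of a $2L$-Lipschitz field on $Q$. Dilation and translation give the same statement, with the same constant, on $(-R,R)^m$. Normalize the fields to vanish at the origin and let $R \to \infty$. By the Arzel\`a--Ascoli theorem, every $f \in L^\infty(\R^m)$ is the divergence of a Lipschitz field on $\R^m$, a contradiction.
\end{proof}

\begin{thebibliography}{BBM}

\bibitem[AH]{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

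\bibitem[Bo]{Bo} Ph. Bouafia, \emph{Fractional currents and Young geometric integration}, arXiv:2503.09298.

\bibitem[BBM]{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Limiting embedding theorems for $W^{s,p}$ when $s \uparrow 1$ and applications}, J. Anal. Math. 87 (2002), 77--101.

\bibitem[CLT]{CLT} G.-Q. Chen, Q. Li and M. Torres, \emph{Traces and extensions of bounded divergence-measure fields on rough open sets}, Indiana Univ. Math. J. 69 (2020); arXiv:1811.00415.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[GHL]{GHL} C. Gui, Y. Hu and Q. Li, \emph{On smooth interior approximation of sets of finite perimeter}, arXiv:2210.11734.

\bibitem[Gu]{Gu} Y. Guseynov, \emph{Integrable boundaries and fractals for H\"older classes; the Gauss--Green theorem}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem[Gs]{Gs} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

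\bibitem[HN]{HN} J. Harrison and A. Norton, \emph{The Gauss--Green theorem for fractal boundaries}, Duke Math. J. 67 (1992), 575--588.

\bibitem[Mc]{Mc} C.~T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem[PT]{PT} N.~C. Phuc and M. Torres, \emph{Characterizations of the existence and removable singularities of divergence-measure vector fields}, Indiana Univ. Math. J. 57 (2008), 1573--1597.

\bibitem[Po]{Po} A.~C. Ponce, \emph{Singularities of the divergence of continuous vector fields and uniform Hausdorff estimates}, Indiana Univ. Math. J. 62 (2013); arXiv:1206.0624.

\bibitem[PS]{PS} A.~C. Ponce and D. Spector, \emph{A boxing inequality for the fractional perimeter}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020); arXiv:1703.06195.

\bibitem[Pr]{Pr} D. Preiss, \emph{Additional regularity for Lipschitz solutions of PDE}, J. Reine Angew. Math. 485 (1997), 197--207.

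\bibitem[Ru]{Ru} T. Ruf, \emph{A rough divergence theorem}, arXiv:2506.09978.

\bibitem[SS]{SS} M. Sch\"onherr and F. Schuricht, \emph{A theory of traces and the divergence theorem}, arXiv:2206.07941.

\end{thebibliography}

\end{document}
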